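\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{url}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{itheorem}[lemma]{Informal Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{prob}[lemma]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\title{A Short Proof of Reproducibility in Log-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A randomized log-space machine can print a solution that is far too long for it to remember. Can it arrange to print the same solution again? Grossman and Liu showed that it can: every problem in search-RL has a randomized log-space algorithm whose output is determined, with high probability, by its first $O(\log n)$ random bits.

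We give a short proof of this theorem from the definitions. We keep the random threshold of Grossman and Liu, but need no complete problem, no exponential tail bound, and no gap between the threshold and the quantities compared with it. The error analysis is one expectation: a count of successes in $N$ trials disagrees with its mean about only $O(\sqrt N)$ integer thresholds on average. The same bound gives reproducibility and $O(\log n)$ output entropy, with no amplification.
\end{abstract}

\section{Introduction}

\subsection{Reproducing an Output}

Suppose that a short random walk in a directed graph is likely to lead from one given vertex to another. A log-space machine can find a path between them by taking the walk and printing each step. By the end, however, it has forgotten both the path and the coins that produced it, and a second attempt may well give a different path.

Grossman and Liu \cite{GL} asked whether $O(\log n)$ stored bits can be enough to regenerate a solution. Their main theorem says that they are, for every problem in search-RL.

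\begin{itheorem}[\cite{GL}]
Each problem in search-RL can be solved in randomized log-space so that, with high probability, a seed of $O(\log n)$ random bits decides which solution is printed.
\end{itheorem}

\subsection{Our Contribution}

We give a simpler proof of this result, which is stated precisely as Theorem \ref{thm:main}. As in \cite{GL}, the algorithm takes one step at a time and compares sampled success rates with a single random threshold. The savings are in the analysis, and in what comes before and after it.

\paragraph{One expectation:}
The analysis in \cite{GL} is built around a gap. Hoeffding's inequality shows that all estimates are within some tolerance of the true probabilities. A counting argument shows that a threshold from a coarser grid is likely to be farther than this tolerance from all of those probabilities. For such a threshold, the two facts are combined to show that the noisy walk maintains an invariant and that its comparisons are stable.

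Our proof has no tolerance and no gap. We fix the samples first, however inaccurate they are, and count the thresholds that they mislead. The expectation of this count is bounded in one line, inequality \eqref{eq:main}. The invariant is needed only for a deterministic walk.

\paragraph{No reduction and no amplification:}
The algorithm of \cite{GL} solves a path-finding problem. That problem is shown to be complete for search-RL by combining a theorem of Reingold, Trevisan and Vadhan \cite{RTV} with a graph construction that boosts the success probability. Reproducibility is then deduced from a general lemma that takes bitwise majorities and tests candidate seeds. We work with the given machine and its inverse-polynomial success probability, and an untested random seed is enough for reproducibility. The only facts used without proof are the variance of a binomial variable and the Cauchy--Schwarz and Markov inequalities.

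\subsection{Related Work}

\paragraph{Reproducibility:}
Algorithms that need no seed to repeat their output are the pseudo-deterministic algorithms of Gat and Goldwasser \cite{GG}. The notions of reproducibility and influential bits, and the idea of steering a walk by one random threshold, are due to Grossman and Liu \cite{GL}. Goldreich's commentary on their paper \cite{Gol} describes the argument in terms of the configurations of a machine that never outputs a wrong solution. We adopt this viewpoint, which is what lets us skip the complete problem. The separate results of \cite{GL} on undirected and Eulerian graphs are not treated here.

\paragraph{Random thresholds:}
Saks and Zhou \cite{SZ} used random perturbation and rounding to make an estimate insensitive to the coins that produced it. Random thresholds have since become a basic tool in replicable statistics, following Impagliazzo, Lei, Pitassi and Sorrell \cite{ILPS}. In particular, the chance that a random threshold separates a statistic from its mean is known there to be controlled by the standard deviation; see, for example, Aamand et al.\ \cite{AACNS}. We claim no novelty for this principle. Our point is that, summed over configurations, it is the entire error analysis that the theorem needs.

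\paragraph{RL vs L:}
A recent preprint of OpenAI \cite{OAI} announces that $\mathrm{L}=\mathrm{RL}=\mathrm{BPL}$, and that an accepting computation can be constructed deterministically when the acceptance probability is at least inverse-polynomial. This implies Theorem \ref{thm:main} with no random bits at all, by a much longer argument. We make no use of it.

\section{Preliminaries}\label{sec:prelim}

We write $n=|x|$ for the input length and take logarithms in base $2$. As usual for RL, a randomized log-space algorithm tosses fresh fair coins, has a write-only output tape, and halts in polynomial time on every sequence of coins.

A \emph{search problem} is a relation $R$. We call $y$ a \emph{solution} for $x$ if $(x,y)\in R$, and call $x$ \emph{valid} if it has a solution.

\begin{definition}[search-RL \cite{RTV, GL}]
A search problem with solutions of polynomial length is in \emph{search-RL} if it has both of the following.
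\begin{itemize}
\item A \emph{verifier}: a deterministic log-space machine that decides whether $y$ is a solution for $x$, reading $x$ freely and $y$ once from left to right.
\item A \emph{solver}: a randomized log-space algorithm that, on each valid $x$, prints a solution with probability at least $1/q(n)$, for a fixed polynomial $q$.
\end{itemize}
\end{definition}

Given such a problem, let $M$ be the machine that runs the solver, also hands each symbol to the verifier as it is printed, and finally accepts if the verifier does. Then $M$ is a randomized log-space algorithm, and \emph{every accepting computation of $M$ prints a solution}. We let $M$ toss one coin at every step, whether or not it uses the result.

Fix an input $x$. A \emph{configuration} of $M$ consists of its state, its work tapes, and its input and work head positions; the output tape is not included. We consider only configurations reachable from the initial configuration $s$. No computation visits a configuration twice, since repeating the coins between the two visits would make $M$ run forever.

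Let $p(v)$ be the probability that $M$ accepts when started from $v$. If $v$ is halting, then $p(v)$ is $1$ or $0$ according to whether it accepts. Otherwise $v$ has successors $v_0$ and $v_1$, one for each value of the coin, and
\begin{equation}\label{eq:avg}
p(v_0)+p(v_1)=2p(v).
\end{equation}
Finally, let $m=2^{c\lceil\log(n+2)\rceil}$. The integer constant $c\ge 3$ is chosen large enough that there are at most $m$ configurations, and that $p(s)\ge 1/m$ whenever $x$ is valid.

\section{An Algorithm for Search-RL with a Short Analysis}

\subsection{Influential bits and reproducibility}

We recall the two notions of \cite{GL} and the results to be proved.

\begin{definition}[Influential bits]\label{def:infl}
Let $k(n)$ be computable in polynomial time. Write $A(x,r_1,r_2)$ for the output of a randomized log-space algorithm $A$ whose first $k(n)$ coins are $r_1$ and whose other coins are $r_2$. Then $A$ has \emph{$k(n)$ influential bits} if, for each valid $x$, at least half of the strings $r_1$ admit a solution $y$ with $\Pr_{r_2}[A(x,r_1,r_2)=y]\ge 2/3$.
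\end{definition}

\begin{definition}[Reproducible]
A search problem has \emph{log-space reproducible solutions} if there are randomized log-space algorithms $A$ and $B$ with the following property. On each valid $x$, with high probability $A$ prints a string $t$ of length $O(\log n)$ for which $B(x,t)$ prints one particular solution with high probability.
\end{definition}

We will achieve ``high probability'' in the sense of $1-n^{-a}$, for any prescribed constant $a$.

\begin{theorem}[{\cite[Theorem 3.5]{GL}}]\label{thm:main}
If $R$ is in search-RL, then $R$ is solved by a randomized log-space algorithm with $O(\log n)$ influential bits.
\end{theorem}

\begin{corollary}[{\cite[Corollary 3.6]{GL}}]\label{cor:rep}
If $R$ is in search-RL, then $R$ has log-space reproducible solutions.
\end{corollary}

\subsection{High Level Proof Idea}

We run $M$ but choose its coins for it. At each step we try out the coin $0$ in $N$ trial runs, and keep it if at least $t$ of them accept. The integer $t$ is the seed.

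If every count equaled its mean, then each of the seeds $1,\dots,N/m$ would lead to a fixed solution. An actual count misleads only the seeds lying between it and its mean, and on average there are at most about $\sqrt N$ of these. All the configurations together therefore mislead at most about $m\sqrt N$ seeds. For $N=m^6$, this is $m^4$ seeds out of $m^5$.

\subsection{Algorithm and Analysis}

\begin{algorithm}[ht]
\caption{Search with $5\log m$ influential bits, on input $x$}\label{alg:main}
\begin{algorithmic}[1]
\State Use the first $5\log m$ coins to choose $t\in\{1,\dots,m^5\}$ uniformly. Set $v\leftarrow s$.
\While{$v$ is not halting}
  \State Run $M$ from $v_0$ independently $N=m^6$ times, without printing.
  \State Let $X(v)$ be the number of these runs that accept.
  \State Set $b\leftarrow 0$ if $X(v)\ge t$, and $b\leftarrow 1$ otherwise.
  \State Print whatever $M$ prints in its step from $v$ with coin $b$, and set $v\leftarrow v_b$.
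\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:main}
Algorithm \ref{alg:main} runs in log-space and polynomial time. For each valid $x$ there are solutions $y_1,\dots,y_{m^5}$ such that its output $Y$ satisfies $\Pr[Y\ne y_t]\le 1/m$, where the probability is over $t$ and the remaining coins.
\end{lemma}

\begin{proof}
\textbf{Runs in log-space:}
The algorithm stores $t$, two configurations, and two counters bounded by $m^6$. It makes at most $m$ iterations, each with $m^6$ runs of at most $m$ steps.

\medskip
\noindent\textbf{Each seed names a solution:}
For a non-halting $v$, let $\mu(v)=Np(v_0)$, the mean of the count taken at $v$. Let $y_t$ be the output of the computation of $M$ that starts at $s$ and uses coin $0$ at $v$ exactly when $\mu(v)\ge t$.

Every configuration $v$ of this computation satisfies $Np(v)\ge t$. This holds at the start, since $Np(s)\ge m^5$. A step with coin $0$ preserves it by definition. A step with coin $1$ is taken only if $Np(v_0)<t\le Np(v)$, and then $Np(v_1)>t$ by \eqref{eq:avg}. The last configuration thus has $p(v)>0$. It is therefore accepting, and $y_t$ is a solution.

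\medskip
\noindent\textbf{The algorithm prints that solution:}
The main loop never visits a configuration twice. So, for the analysis, we may draw the counts $X(v)$ for all non-halting $v$ in advance, independently, and draw $t$ afterwards. The algorithm prints $y_t$ unless the tests $X(v)\ge t$ and $\mu(v)\ge t$ disagree for some $v$. For a given $v$ this puts $t$ between $X(v)$ and $\mu(v)$, which leaves at most $|X(v)-\mu(v)|+1$ values of $t$. Since $X(v)$ is binomial with $N$ trials, $\E|X(v)-\mu(v)|\le\sqrt{\Var X(v)}\le \sqrt N/2=m^3/2$. Hence
\begin{equation}\label{eq:main}
\Pr[Y\ne y_t]\;\le\;\sum_v\frac{\E|X(v)-\mu(v)|+1}{m^5}\;\le\; m\cdot\frac{m^3}{m^5}\;=\;\frac1m,
\end{equation}
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:rep}]
Let $e_t$ be the probability that Algorithm \ref{alg:main}, run with seed $t$, does not print $y_t$. By Lemma \ref{lem:main}, the average of the $e_t$ is at most $1/m$. By Markov's inequality, $e_t>1/3$ for at most a $3/m<1/2$ fraction of the seeds. The algorithm therefore has $5\log m=O(\log n)$ influential bits.

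For the corollary, let $A$ print a uniformly random seed $t$, and let $B$ run Algorithm \ref{alg:main} with that seed. Markov's inequality gives $e_t\le m^{-1/2}$ with probability at least $1-m^{-1/2}$ over $t$. Taking $c\ge 2a$ makes $m^{-1/2}\le n^{-a}$.
\end{proof}

\subsection{Discussion of Algorithm \ref{alg:main}}

Grossman and Liu point out two further properties of their algorithm: its output almost always lies in a list of polynomial size, and, after amplification, it has entropy $O(\log n)$. Algorithm \ref{alg:main} has both properties as it stands. The list is $y_1,\dots,y_{m^5}$. To specify $Y$, it suffices to give $t$, one bit saying whether $Y=y_t$, and, if not, the chosen coins $b$ padded to length $m$. This is a prefix-free description, so on every valid input
\[
H(Y)\;\le\;5\log m+1+m\Pr[Y\ne y_t]\;\le\;5\log m+2 .
\]

\section{Discussion}

The sum in \eqref{eq:main} runs over all configurations, because the set of visited configurations depends on $t$. This is where the error analysis uses the space bound: for a general polynomial-time machine, the sum could have exponentially many terms.

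The proof shows that most seeds work, but it does not single out one of them, so it does not give a pseudo-deterministic algorithm. Such an algorithm follows from the derandomization announced in \cite{OAI}, and one may hope for a more direct route.

\begin{prob}
Is there a comparably short proof that every problem in search-RL has a pseudo-deterministic log-space algorithm?
\end{prob}

\end{document}
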